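\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}
\newtheorem*{thrmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{defi}[Theorem]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\ba{\mathbf{a}}
\def\tK{\widetilde{K}}
\def\tw{\tilde{\omega}}

\title{Disjunction of Lagrangian projective planes in positive rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two Lagrangian projective planes can be made disjoint in a symplectic rational surface with $c_1\cdot[\omega]>0$, for any number of blow-ups. The only obstructions are their mod $2$ intersection number and a Lagrangian sphere in the sum of their classes. For at most nine blow-ups, we solve the existence problem for any number of disjoint planes and every symplectic form. We also list the classes that carry a single plane, and we show that a monotone del Pezzo surface contains two disjoint planes exactly when it has degree two.
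\end{abstract}

\section*{Introduction}

A Lagrangian $\R P^2$ is the simplest Lagrangian pinwheel, and its existence is sensitive to the periods of the symplectic form. Let $X_k$ be the $k$-fold blow-up of $\C P^2$, with standard basis $H,E_1,\dots,E_k$ and periods $h,\mu_1,\dots,\mu_k$. Shevchishin--Smirnov \cite{SS} proved that the $\Z_2$-class $E_1+E_2+E_3$ of $X_3$ carries a Lagrangian $\R P^2$ exactly when the $\mu_i$ satisfy the triangle inequality. Their tool is the rational blow-up, which trades the Lagrangian for a symplectic $(-4)$-sphere. Borman--Li--Wu \cite{BLW} had used the same surgery to prove uniqueness results for $k\le 8$, and Adaloglou--Hauber \cite{AH} applied it to higher pinwheels in ruled surfaces.

The disjunction problem was taken up by Adaloglou \cite{Ad}. He showed that planes in the classes $H$ and $E_1+E_2+E_3$ of $X_3$ can be separated by a Hamiltonian isotopy if and only if $\mu_1+\mu_2+\mu_3<h$. He deduced that any two planes meet in the monotone del Pezzo surface $\D_k$ for $k\le6$, and left $k=7,8$ open.

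Our first result removes the restriction on $k$. Following \cite{LLW}, call $(X_k,\omega)$ \emph{positive} if $c_1\cdot[\omega]>0$. This is automatic for $k\le 9$. Say that $\omega$ has \emph{type $\mathbb A$} if all components of the root system of Lagrangian sphere classes have type $A$. This holds for generic $\omega$, and for every $\omega$ if $k\le4$.

\begin{thrma}[= Theorem \ref{two}]
Let $L_1,L_2$ be Lagrangian $\R P^2$'s in a positive $(X_k,\omega)$. There is a symplectomorphism $f$, acting trivially on homology, with $f(L_1)\cap L_2=\emptyset$ if and only if
\begin{equation}\tag{$\star$}
[L_1]\cdot[L_2]=0\quad\text{and no Lagrangian sphere has $\Z_2$-class }[L_1]+[L_2].
\end{equation}
If $\omega$ has type $\mathbb A$, then $f$ is Hamiltonian.
\end{thrma}

For $k=3$ the sphere can only lie in the class $\pm(H-E_1-E_2-E_3)$, so the condition on spheres reads $\mu_1+\mu_2+\mu_3\ne h$. In a reduced basis, which is how the inequality of \cite{Ad} should be read, we recover Adaloglou's theorem. Positivity cannot be dropped, already for $k=10$ (Remark \ref{sharp}).

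Theorem A settles the remaining del Pezzo surfaces.

\begin{thrmb}[= Theorem \ref{delpezzo}]
Two classes carrying Lagrangian $\R P^2$'s in $\D_k$ carry disjoint ones if and only if $k=7$ and their sum is $w_2(\D_7)$. Such pairs exist. No $\D_k$ contains three disjoint Lagrangian $\R P^2$'s.
\end{thrmb}

One pair in $\D_7$ is classical, namely the real locus of $w^2=x^4+y^4+z^4$. Next we allow any number of planes.

\begin{thrmc}[= Theorem \ref{many} and Proposition \ref{fano}]
Let $k\le9$, let $\omega$ be any symplectic form on $X_k$, and let $L_1,\dots,L_m$ be Lagrangian $\R P^2$'s. Their classes carry pairwise disjoint Lagrangian $\R P^2$'s if and only if every pair satisfies $(\star)$. This fails for seven planes in a positive $X_{14}$.
\end{thrmc}

Along the way we extend the triangle inequality to all positive surfaces. For a set $I$ of indices, write $E_I=\sum_{i\in I}E_i$ and $\mu_I=\sum_{i\in I}\mu_i$.

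\begin{thrmd}[= Theorem \ref{one}]
Let $(X_k,\omega)$, $k\geq 1$, be positive and choose a reduced basis. A $\Z_2$-class carries a Lagrangian $\R P^2$ if and only if it appears below and its inequality holds.
\[
\begin{array}{lll}
H & & 2\mu_1<h\\
E_i+E_j+E_l & i<j<l & \mu_i<\mu_j+\mu_l\\
H+E_I & |I|=4 & h<\mu_I\\
E_I & |I|=7 & 2h<\mu_I\\
H+E_I & |I|=8,\ k\ge9 & 3h<\mu_I+2\mu_p
\end{array}
\]
Here $p$ is the smallest index outside $I$.
\end{thrmd}

As in \cite{SS,Ad}, we pass to the rational blow-up. We do not compute its K\"ahler cone. Instead we show that only two kinds of walls in the symplectic cone matter, and that walls of the second kind can be crossed by a reflection.

Section 1 collects the background and Section 2 studies the walls. Theorems D, A and B are proved in Section 3, and Theorem C in Section 4.

\section{Recollections}

\subsection{Positive rational surfaces}

We identify $H^2$ with $H_2$, use the same letter for a form and its class, and write $K=-c_1$. Congruences are mod $2$ unless stated otherwise. The \emph{forward cone} is the component of $\{\alpha^2>0\}$ containing $\omega$. We use two elementary facts throughout. A forward class pairs positively with every nonzero class in the closed forward cone, and its orthogonal complement is negative definite (the light cone lemma). For fixed $n>0$, the hyperplanes $A^\perp$ with $A$ integral and $A^2=-n$ are locally finite in the forward cone.

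A closed symplectic $4$-manifold with $b_1=0$ and $K\cdot\omega<0$ is rational \cite{Liu}. We also need the following known results.

\begin{Theorem}\label{facts}
Let $(Y,\omega)$ be a symplectic rational surface.
\begin{enumerate}[(a)]
\item \emph{(\cite{LL01})} The classes of symplectic forms with canonical class $K$ are the forward classes which are positive on all exceptional classes. They form an open convex cone, the \emph{symplectic cone}, and each contains a form deformation equivalent to $\omega$.
\item \emph{(\cite{Ta,LL95})} Let $A$ be an exceptional class, or a nonzero class with $A^2\ge K\cdot A$ and $\omega\cdot A>\omega\cdot K$. For every compatible $J$, the class $A$ is represented by a $J$-curve, possibly reducible and non-reduced.
\item \emph{(\cite[Theorem 1.3]{DLW} and (a))} Consider embedded spheres with normal crossings, all holomorphic for one compatible $J$. If $\alpha$ lies in the symplectic cone and is positive on each sphere, then some form of class $\alpha$, deformation equivalent to $\omega$, carries such a configuration in the same classes.
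\item Fix disjoint symplectic spheres, possibly none. For a generic compatible $J$ making them holomorphic, every other irreducible $J$-curve of negative square is an exceptional sphere.
\end{enumerate}
\end{Theorem}

Part (d) is the usual consequence of transversality and adjunction.

On $X_k$ we may assume that $K=-3H+\sum E_i$ \cite{LL01}. Let $\cP=\cP_k$ be the part of the symplectic cone where $K\cdot\omega<0$. It is open and convex, and $H$ lies in its closure. For $k\le9$ it is the whole symplectic cone.

A \emph{root} is a class $R$ with $R^2=-2$ and $K\cdot R=0$. Its reflection is $\sigma_R(x)=x+(x\cdot R)R$. The reflections in the roots $E_i-E_j$ and $H-E_i-E_j-E_l$ are induced by diffeomorphisms and generate the Weyl group $W_k$. This group moves every symplectic class to a \emph{reduced} one, meaning that
\[\mu_1\ge\dots\ge\mu_k>0,\qquad h\ge\mu_1+\mu_2+\mu_3,\]
where $\mu_i=0$ for $i>k$. Conversely, reduced classes of positive square are symplectic for $k\ge3$; see \cite{KK}.

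\begin{lemma}\label{sign}
If $A\ne0$ and $A^2\ge K\cdot A$, then $\omega\cdot A$ is nonzero and of constant sign for $\omega\in\cP$. If it is positive, then $H\cdot A\ge0$.
\end{lemma}

\begin{proof}
If $\omega\cdot A=0$, Theorem \ref{facts}(b) gives a curve of area zero. The rest follows because $\cP$ is connected and $H\in\overline{\cP}$.
\end{proof}

The next lemma is standard. We include a proof of the form we need.

\begin{lemma}\label{torelli}
An isometry between the second homology lattices of two positive rational surfaces which preserves $K$ and $\omega$ is induced by a symplectomorphism. In a positive rational surface, the classes of Lagrangian spheres are exactly the roots of area zero.
\end{lemma}

\begin{proof}
Among the classes of positive area with $A^2=K\cdot A=-1$, take one of least area. By Theorem \ref{facts}(b),(d), it is represented by a curve with an exceptional component, so by minimality it is exceptional. The same holds for its image. Blowing down both preserves positivity. The first claim follows by induction from the uniqueness of blow-ups \cite{McD} and of symplectic forms on $\C P^2$ and $S^2\times S^2$.

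Hence, if $R$ is a root of area zero, $\sigma_R$ is induced by a symplectomorphism. By \cite[Theorem 1.8]{LW} it lies in the group generated by reflections in Lagrangian spheres. This reflection group is finite since $\omega^\perp$ is definite, so $\sigma_R$ is conjugate in it to a generator. Thus $R$ is the class of a Lagrangian sphere. The converse is clear.
\end{proof}

\subsection{The rational blow-up of projective planes}

Let $L_1,\dots,L_m\subset(X,\omega)$ be disjoint Lagrangian $\R P^2$'s. Their $\Z_2$-classes satisfy $a_i\cdot a_j=\delta_{ij}$. A symplectic cut replaces small Weinstein neighborhoods of the $L_i$ by disjoint symplectic $(-4)$-spheres $S_i$ of any small area $4\epsilon$. We call the result $(Y,\tw)$. Conversely, disjoint symplectic $(-4)$-spheres of any areas can be rationally blown down to disjoint Lagrangian $\R P^2$'s \cite{Go,BLW}.

There is an orthogonal splitting $H_2(Y;\Q)=H_2(X;\Q)\oplus\bigoplus\Q S_i$. If $\pi$ is the projection to the first summand, then $\pi(\tK)=K$ and $\pi(\tw)=\omega$. For spheres of area $4\epsilon$ this says
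\[\tK=K-\tfrac12\sum S_i,\qquad \tw=\omega-\epsilon\sum S_i .\]
In particular $\tK\cdot\tw=K\cdot\omega-2m\epsilon$, so $Y$ is positive and rational if $X$ is.

\begin{lemma}\label{lattice}
Let $X$ and $Y$ be rational. Every $y\in H_2(Y;\Z)$ has the form
\begin{equation}\label{decomp}
y=\tfrac12c-\tfrac14\sum n_iS_i,\qquad n_i=y\cdot S_i,\quad c\in H_2(X;\Z),\quad c\equiv\sum n_ia_i .
\end{equation}
Every $c$ whose reduction lies in the span of the $a_i$ occurs. In particular, $H_2(X;\Z)=\{\pi(y):\text{all }n_i\text{ even}\}$, and this lattice and the $a_i$ are determined by $H_2(Y;\Z)$ and the classes $S_i$.
\end{lemma}

\begin{proof}
Let $Z$ be the common complement of the neighborhoods. The exact sequences of $(X,Z)$ and $(Y,Z)$ identify $H_2(Z)$ with $\{x\in H_2(X):x\cdot a_i=0\ \forall i\}$, and also with the orthogonal complement of the $S_i$ in $H_2(Y)$. As $H_2(Y)$ is unimodular, $\pi$ maps it onto the dual lattice of $H_2(Z)$. By the first description, this dual consists of the $c/2$ with $c$ reducing into the span of the $a_i$.

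For the congruence, restrict $y$ and any $x\in H_2(X)$ to relative classes of $Z$. On the $i$-th boundary lens space, their boundaries are $n_i$ and $2(x\cdot a_i)$ in $H_1=\Z_4$. The linking form gives $x\cdot\pi(y)=\frac12\sum n_i(x\cdot a_i)$ modulo $\Z$, as required.
\end{proof}

For $y$ as in \eqref{decomp} we have
\begin{equation}\label{dim}
y^2-\tK\cdot y=\tfrac14\Big(c^2-2K\cdot c+\sum(2n_i-n_i^2)\Big),
\end{equation}
and this is an even integer.

We always equip $Y$ with a generic $J$ making the $S_i$ holomorphic. Call an irreducible $J$-curve $C$ \emph{free} if it is not one of the $S_i$. A free curve has $n_i\ge0$, so
\begin{equation}\label{free}
\omega\cdot C=\tw\cdot C+\epsilon\sum n_i>0,
\end{equation}
whereas $\omega\cdot S_i=0$. The class $c=2\pi(C)$ satisfies $c^2=4C^2+\sum n_i^2$. If $c^2<0$, then $C$ is an exceptional sphere by Theorem \ref{facts}(d), and therefore
\begin{equation}\label{neg}
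n_i\in\{0,1\},\qquad N:=\sum n_i\le3,\qquad c^2=N-4,\qquad K\cdot c=N-2 .
\end{equation}

\section{Walls in the symplectic cone}

\begin{defi}
A \emph{collection} is a set $\ba=\{a_1,\dots,a_m\}\subset H_2(X_k;\Z_2)$ with $a_i\cdot a_j=\delta_{ij}$. It is \emph{realized} at $\omega\in\cP$ if the $a_i$ carry disjoint Lagrangian $\R P^2$'s. Its walls are
\begin{itemize}
\item the \emph{single walls} $s^\perp$, where $s^2=-3$, $K\cdot s=1$ and $s\equiv a_i$ for some $i$;
\item the \emph{root walls} $R^\perp$, where $R$ is a root with $R\equiv a_i+a_j$ for some $i\ne j$.
\end{itemize}
A \emph{chamber} is a component of the complement of all walls in $\cP$.
\end{defi}

By Lemma \ref{torelli}, being realized depends only on the class of the form.

\subsection{Obstructions}

\begin{proposition}[Necessity]\label{nec}
Suppose that $\ba$ is realized at $\omega\in\cP$.
\begin{enumerate}[(i)]
\item If $c\equiv a_i$, then $c^2\equiv1\pmod 4$. If also $c^2-2K\cdot c\ge-1$, then $\omega\cdot c\notin(2K\cdot\omega,0]$.
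\item The class $\omega$ lies on no wall of $\ba$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Blow up $L_i$ only. By Lemma \ref{lattice}, after adding a multiple of $S$, there is an integral class $y=c/2-nS/4$ with $n=\pm1$. Then $y^2=(c^2-1)/4$, which gives the first claim (Audin's congruence). If $c^2-2K\cdot c\ge-1$, the even integer \eqref{dim} is at least $-1$, hence nonnegative. If moreover $\omega\cdot c>2K\cdot\omega$, then $\tw\cdot y>\tw\cdot\tK$, so $y$ is represented by a $J$-curve. This curve has a free component because $c\ne0$, and \eqref{free} gives $\omega\cdot c>0$.

(ii) For a single wall, apply (i) to $c=-s$. Suppose that $R\equiv a_1+a_2$ is a root of area zero, and blow up $L_1$ and $L_2$ only. There is an integral class $y=R/2-(n_1S_1+n_2S_2)/4$ with $n_i=\pm1$, and $y^2=-1$. As $\tK\cdot y$ is odd, after changing the sign of $y$ we have $y^2\ge\tK\cdot y$. Also $\tw\cdot y\ge-2\epsilon>\tw\cdot\tK$. As in (i) we get $\omega\cdot y>0$, a contradiction.
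\end{proof}

\subsection{Moving the symplectic class}

\begin{lemma}\label{staypos}
Let $Y$ be the rational blow-up of a realization of $\ba$ at $\omega$, and let $\omega_1$ lie in the chamber of $\omega$. Then $\omega_1\cdot C>0$ for every free curve $C$.
\end{lemma}

\begin{proof}
Put $c=2\pi(C)$. By \eqref{free} it suffices to show that $c^\perp$ misses the chamber. For $c^2\ge0$ this is the light cone lemma. Otherwise we use \eqref{neg}. For $N=1$ the hyperplane $c^\perp$ is a single wall, and for $N=2$ it is a root wall. For $N=0$ and $N=3$, Lemma \ref{sign} applies to $c/2$ and to $-c$ respectively.
\end{proof}

\begin{proposition}\label{move}
Let $\cU\subset\cP$ be a convex open set missing the single walls of $\ba$. If $\ba$ is realized at one point of $\cU$, then it is realized at every point of $\cU$ off the root walls.
\end{proposition}

\begin{proof}
First take $\omega,\omega_1,Y$ as in Lemma \ref{staypos}. For small $\delta>0$, the class $\alpha=\omega_1-\delta\sum S_i$ is forward and positive on the $S_i$. It is positive on curves of nonnegative square by the light cone lemma. By Lemma \ref{staypos} and local finiteness, one small $\delta$ makes it positive on all free exceptional spheres. So $\alpha$ is positive on all $J$-curves, and hence on all exceptional classes.

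By Theorem \ref{facts}(a),(c), the classes $S_i$ carry disjoint symplectic spheres for a form of class $\alpha$. Their rational blow-down has symplectic class $\omega_1$ and canonical class $K$, so it is positive and rational. Lemmas \ref{lattice} and \ref{torelli} show that $\ba$ is realized at $\omega_1$. Thus being realized is a property of chambers.

It remains to compare the two chambers adjacent at a point of $\cU$ which lies on exactly one wall $R^\perp$, where $R\equiv a_i+a_j$. Near that point, $\sigma_R$ exchanges the two sides. It fixes $K$, exchanges $a_i$ with $a_j$, and fixes the other $a_l$. By Lemma \ref{torelli}, $\ba$ is realized on both sides or on neither.
\end{proof}

We also need to blow down in the complement of the Lagrangians. Homological disjointness is not enough for this in general \cite[Proposition 1.4]{BLW}.

\begin{lemma}\label{avoid}
Let $j<k$, $\ba\subset H_2(X_j;\Z_2)$ and $\omega'\in\cP_j$. Suppose that $L_1,\dots,L_m$ realize $\ba$ at $\omega\in\cP_k$, and that $\omega_\tau=\omega'-\tau\sum_{l>j}E_l$ lies in the chamber of $\omega$ for all small $\tau>0$. Then $E_{j+1},\dots,E_k$ carry disjoint exceptional spheres which miss the $L_i$.
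\end{lemma}

\begin{proof}
Each $E_l$ with $l>j$ is an integral class of $Y$, represented by a $J$-curve by Theorem \ref{facts}(b). Lemma \ref{staypos} gives $\omega_\tau\cdot C>0$, and so $\omega'\cdot C\ge0$, for each free component $C$. Since $\omega'\cdot E_l=0$, we have $\omega'\cdot C=0$. Hence $c=2\pi(C)$ has negative square and \eqref{neg} applies.

By Lemma \ref{lattice}, $c=c'+2\sum_{t>j}x_tE_t$ with $c'\in H_2(X_j)$ and $x_t\in\Z$. Here $c'$ is orthogonal to $\omega'$, and $\sum x_t>0$ because $\omega_\tau\cdot c>0$. Now $c^2\ge-4$ forces $c=2E_t$ for some $t$, and $N=0$. So $[C]=E_t$. As the $E_t$ and the $S_i$ are linearly independent, the curve representing $E_l$ is a single exceptional sphere. By positivity of intersections these spheres miss each other and the $S_i$.
\end{proof}

\subsection{Projective planes from $(-3)$-spheres}

Our source of Lagrangians is the simplest case of the antiflip; compare \cite{SS,EU}. By a \emph{complex model} of $X_k$ we mean a rational projective surface diffeomorphic to $X_k$, with canonical class $K$.

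\begin{lemma}\label{antiflip}
Suppose that a complex model of $X_k$ contains smooth rational curves of one of the following two kinds:
\begin{enumerate}[(1)]
\item disjoint $(-3)$-curves $s_1,\dots,s_m$;
\item a $(-3)$-curve $A=s_1$ and a $(-2)$-curve $B=s_2-s_1$ with $A\cdot B=1$.
\end{enumerate}
Let $\omega_*\in\cP$ vanish on these curves. Then the reductions of the $s_i$ are realized at every $\omega$ close to $\omega_*$ which is negative on the curves.
\end{lemma}

\begin{proof}
We blow up to get a surface $Y$ with disjoint $(-4)$-curves $S_i$, and define a map $\phi$ from $H_2(X_k;\Q)$ to their orthogonal complement.

In case (1), blow up a point of each $s_i$, with exceptional curve $e_i$. Put
\[S_i=s_i-e_i,\qquad \phi(x)=\pi\Big(x+\sum(x\cdot s_i)e_i\Big).\]
Then $\phi(s_i)=-2\pi(e_i)$.

In case (2), blow up $A\cap B$ to get $e_2$, and another point of $B$ to get $e_1$. Put $S_1=B-e_1-e_2$, $S_2=A-e_2$ and
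\[\phi(x)=\pi\big(x+(x\cdot A+x\cdot B)e_1+(x\cdot A+2x\cdot B)e_2\big).\]
Then $\phi(A)=-2\pi(e_1)$ and $\phi(B)=-2\pi(e_2)$.

In both cases $\phi$ is the identity on the orthogonal complement of the given curves and preserves their intersection matrix. So it is an isometry. Also $\phi(K)=\pi(\tK)$, and for integral $x$ the argument of $\pi$ pairs evenly with every $S_i$.

On $Y$, the class $\phi(\omega_*)=\omega_*$ is a limit of symplectic classes, so it is nonnegative on exceptional classes. Suppose it vanishes on an exceptional class $E$. Since $\omega_*^\perp$ is negative definite, either $E$ is some $e_i$ or $E\in H_2(X_k)$, and Lemma \ref{sign} excludes the latter. Our assumption on $\omega$ says that $\phi(\omega)\cdot e_i>0$. By local finiteness, $\alpha=\phi(\omega)-\delta\sum S_i$ therefore lies in the symplectic cone of $Y$ for small $\delta>0$.

Apply Theorem \ref{facts}(c) and rationally blow down. The result has symplectic class $\phi(\omega)$ and canonical class $\phi(K)$, so it is positive and rational. By Lemma \ref{lattice}, $\phi$ maps $H_2(X_k;\Z)$ into its homology lattice, and $\phi(s_i)\equiv[L_i]$. The map is onto by unimodularity, and Lemma \ref{torelli} finishes the proof.
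\end{proof}

\begin{lemma}\label{disjointwalls}
The single walls of one class $a$ are pairwise disjoint in $\cP$.
\end{lemma}

\begin{proof}
Suppose $\omega$ lies on the walls of $s\ne s'$. The classes $u=(s-s')/2$ and $v=-(s+s')/2$ are nonzero, integral and orthogonal to $\omega$, and $u^2+v^2=-3$. Since $K\cdot u=0$, the square $u^2$ is even. Hence $v^2=-1=K\cdot v$, contradicting Lemma \ref{sign}.
\end{proof}

So if $s^\perp$ meets $\cP$, exactly one chamber of $\{a\}$ is adjacent to $s^\perp\cap\cP$ on the side $\omega\cdot s<0$. We denote this convex set by $\cU(s)$.

\section{One and two Lagrangian projective planes}

\subsection{One plane in $X_k$.}

Let $k\geq1$. We call the following classes \emph{special}:
\begin{gather*}
2E_1-H,\qquad E_i-E_j-E_l\ \ (i<j<l),\qquad H-E_I\ \ (|I|=4),\\
2H-E_I\ \ (|I|=7),\qquad 3H-2E_p-E_I\ \ (|I|=8),
\end{gather*}
where $p$ is the smallest index outside $I$. They satisfy $s^2=-3$ and $K\cdot s=1$, and their reductions are distinct. The inequalities of Theorem D say that $\omega\cdot s<0$.

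The next lemma is close in spirit to Chen's description of symplectic spheres of small area \cite{Ch}. Here $s$ is not assumed to be represented by a sphere.

\begin{lemma}\label{special}
Let $\omega\in\cP$ be reduced. If $s^2=-3$, $K\cdot s=1$ and $\omega\cdot s=0$, then $s$ is special.
\end{lemma}

\begin{proof}
Since $\omega$ is reduced, for $e>0$ we have
\begin{equation}\label{red}
0\le x_i\le e,\quad \sum x_i\le3e\quad\Longrightarrow\quad\sum x_i\mu_i\le eh,
\end{equation}
with strict inequality if $\sum x_i<3e$. Write $s=dH-\sum\nu_iE_i$, so that
\[\sum\nu_i^2=d^2+3,\qquad\sum\nu_i=3d+1,\qquad\sum\nu_i(\nu_i-1)=(d-1)(d-2).\]

\emph{Case $d=0$.} Here $s=E_i-E_j-E_l$ and $\mu_i=\mu_j+\mu_l$, so $i<j,l$.

\emph{Case $d<0$.} Put $e=-d$ and $x_i=-\nu_i$, so $\sum x_i=3e-1$. If some $x_i>e$, then $e=1$ and $s=2E_i-H$. Moreover $i=1$, since $\mu_1+\mu_2<h$.

Otherwise let $B=eH-\sum_{x_i>0}x_iE_i$ and $n=\sum_{x_i<0}|x_i|$. Then
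\[\omega\cdot B=-\sum_{x_i<0}|x_i|\mu_i .\]
For $n\le1$ this contradicts \eqref{red}. So $n\geq2$, and the light cone lemma gives $0>B^2=-3+\sum_{x_i<0}x_i^2$. Hence exactly two $x_i$ are negative, both equal to $-1$. Then $A=-B$ has $A^2=K\cdot A=-1$, $\omega\cdot A>0$ and $H\cdot A<0$, contradicting Lemma \ref{sign}.

\emph{Case $d>0$.} If $\nu_i<0$, then $A=E_i-s$ has $A^2-K\cdot A=-2-2\nu_i\ge0$, $\omega\cdot A>0$ and $H\cdot A<0$, which is again impossible. So all $\nu_i\ge0$. For $d=1,2$ it follows that $s$ is special. For $d=3$ we get $s=3H-2E_p-E_I$ with $|I|=8$. An index $q<p$ outside $I$ would give
\[-K\cdot\omega\le3h-\mu_I-\mu_p-\mu_q\le\omega\cdot s=0,\]
so $s$ is special in this case too.

Suppose $d\ge4$. Then at least ten $\nu_i$ are positive. For $d\ge5$ this follows from Cauchy--Schwarz, and for $d=4$ the only solutions are $(3,1^{10})$ and $(2^3,1^7)$. Thus $\sum_{\nu_i>0}(\nu_i-1)\le3(d-3)$. On the other hand, $\omega\cdot(K+s)<0$ gives
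\[(d-3)h<\sum_{\nu_i>0}(\nu_i-1)\mu_i .\]
By \eqref{red}, some $\nu_p\ge d-1$. So $\nu_p=d-1$, and the other positive $\nu_i$ are $2d+2$ ones. The last inequality now gives $\mu_p>h/2$, so $p=1$. Any two other $\mu_i$ sum to at most $h-\mu_1$, and we reach the contradiction
\[\omega\cdot s\ge dh-(d-1)\mu_1-(d+1)(h-\mu_1)=2\mu_1-h>0.\qedhere\]
\end{proof}

Fix the reduced class $\omega^0\in\cP$ with periods
\[h=1,\qquad\mu_1=\tfrac23,\qquad\mu_i=10^{-i}\quad(i\ge2).\]
It satisfies $K\cdot\omega^0<-2$, and $0<\omega^0\cdot s<3$ for every special $s$.

\begin{Theorem}\label{one}
Let $\omega\in\cP$ be reduced. A class $a$ carries a Lagrangian $\R P^2$ if and only if it is the reduction of a special class $s$ with $\omega\cdot s<0$. In that case $\omega\in\cU(s)$.
\end{Theorem}

\begin{proof}
We first show that no class $a$ is realized at $\omega^0$. Its lifts would have square $1$ mod $4$. If $a$ is the reduction of a special $s$, take $c=-s$. Otherwise $a=E_I$ with $|I|\ge11$, or $a=H+E_I$ with $|I|\ge8$, and we take $c=E_I-2H$ or $c=E_I-H$. In the three cases $c^2-2K\cdot c$ equals $-1$, $|I|-8$ and $|I|-5$. Since $-3<\omega^0\cdot c<0$, Proposition \ref{nec}(i) excludes $a$.

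The segment from $\omega$ to $\omega^0$ consists of reduced classes. By Lemma \ref{special}, the only wall of $\{a\}$ that it can meet is $s^\perp$ for the special class $s\equiv a$, if there is one. If $a$ is realized at $\omega$, then by Propositions \ref{nec} and \ref{move} the segment crosses a wall. So $s$ exists and $\omega\cdot s<0$.

Conversely, if $\omega\cdot s<0$, the segment crosses $s^\perp$ at some $\omega_*\in\cP$, and $\omega\in\cU(s)$. The class $s$ is a $(-3)$-curve in a complex model. It is the negative section of the Hirzebruch surface $F_3$, or the proper transform of an exceptional curve, a line, a conic or a nodal cubic. By Lemma \ref{antiflip} and Proposition \ref{move}, $a$ is realized on all of $\cU(s)$.
\end{proof}

\begin{remark}
In particular, the class $w_2=H+E_1+\dots+E_8$ of $X_8$ never carries a Lagrangian $\R P^2$, although it is listed in \cite[Lemma 1.8(v)]{Ad}, following \cite{DHL}. This can be confirmed independently. By the Guillou--Marin congruence \cite{GM}, a characteristic $\R P^2$ of normal Euler number $\pm1$ forces the signature to be $\pm1$ or $\pm3$ mod $16$, whereas $X_8$ has signature $-7$.
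\end{remark}

To pass from existence to disjunction, we extend \cite[Theorem 1.3(1)]{BLW} beyond $k\le8$.

\begin{proposition}\label{unique}
In a positive $(X_k,\omega)$, two Lagrangian $\R P^2$'s in the same class $a\ne w_2$ are related by a symplectomorphism acting trivially on homology.
\end{proposition}

\begin{proof}
Take $\omega$ reduced, so that $\omega\in\cU(s)$ with $s$ special. Up to permuting indices, a reflection in a root $H-E_i-E_j-E_l$ takes each type of special class to the preceding type in the list. The only exception is $H-E_1-\dots-E_4$ in $X_4$, which reduces to $w_2$. After a diffeomorphism we may thus assume that $a=H$ and $\omega\in\cU(2E_1-H)$.

By Theorem \ref{one}, this chamber contains $H-\tau\sum E_i$ for small $\tau$. By Lemma \ref{avoid} with $j=0$, each of the two planes misses a set of disjoint exceptional spheres in the classes $E_1,\dots,E_k$. Any two planes with this property are related by a homologically trivial symplectomorphism \cite[Proposition 4.3]{BLW}.
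\end{proof}

\subsection{Two planes in $X_k$.}

\begin{lemma}\label{curves}
Let $s_1,s_2$ be special classes with $s_1\cdot s_2$ even, both negative on some $\omega\in\cP$. After possibly swapping them, some complex model contains curves $A,B$ as in Lemma \ref{antiflip}, where $(A,B)$ is $(s_1,s_2)$ or $(s_1,s_2-s_1)$. Moreover, $\omega^0$ is positive on $A$ and $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: $s_1\cdot s_2\in\{0,-2\}$.} If $s_1\cdot s_2\ge2$, then Lemma \ref{sign} applies to $-(s_1+s_2)$. But this class is positive on $\omega$ and negative on $\omega^0$.

For the lower bound, write $d_i=H\cdot s_i$. If both degrees lie in $\{1,2,3\}$, Cauchy--Schwarz gives
\[s_1\cdot s_2\ge d_1d_2-\sqrt{(d_1^2+3)(d_2^2+3)}>-4.\]
A special class $dH-\sum\nu_iE_i$ pairs with $E_i-E_j-E_l$ to $\nu_i-\nu_j-\nu_l\ge-3$, and with $2E_1-H$ to $2\nu_1-d\ge-3$. This covers the other cases.

\emph{Step 2: the shape of $A$ and $B$.} Order the classes so that $d_1\le d_2$. Put $A=s_1$. Put $B=s_2$ if $s_1\cdot s_2=0$, and $B=s_2-s_1$ otherwise. In the second case $B$ is a root and $A\cdot B=1$. Call a class \emph{elementary} if it is one of
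\[E_p-E_I\ \ (p<\min I),\qquad H-E_I,\qquad 2H-E_I,\qquad 3H-2E_p-E_I\ \ (p\notin I),\]
and call $p$ its \emph{distinguished index}. These classes are positive on $\omega^0$. The class $A$ is elementary or equals $2E_1-H$, whose distinguished index we declare to be $1$.

We claim that $B$ is elementary. This needs proof only when $B=dH-\sum\nu_iE_i$ is a root, and then $\sum\nu_i(\nu_i-1)=(d-1)(d-2)$. We have $0\le d\le3$, since $2E_1-H$ pairs oddly with classes of odd degree. If $d=0$, then $B=E_i-E_j$, and swapping the $s_i$ if necessary gives $i<j$. For $d=1,2$ the claim is clear. For $d=3$ it suffices to find one $\nu_t\ge2$. If $s_1=2E_1-H$, take $t=1$. Otherwise $s_1=E_i-E_j-E_l$ and $s_2=3H-2E_p-E_I$. If $p\notin\{j,l\}$, take $t=p$. If $p\in\{j,l\}$, then $i<p$, so $i\in I$, and we take $t=i$.

\emph{Step 3: the curves.} Let $T$ be the set of distinguished indices of $A$ and $B$, so $|T|\le2$. Obtain $A_T,B_T$ by deleting all $E_t$ with $t\notin T$. The deleted multiplicities are $0$ or $1$. So $A_T\cdot B_T=A\cdot B+n\geq0$, where $n$ counts the deleted indices occurring in both classes.

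It suffices to represent $A_T$ and $B_T$ by transverse smooth rational curves. We can then blow up $n$ of their intersection points, and treat each other deleted index by blowing up a general point of the appropriate curve, or of the surface. There are three cases.
\begin{itemize}
\item $A=2E_1-H$. Since $A\cdot B\in\{0,1\}$, the class $B_T$ is $E_p$ with $p>1$, or $H-E_1$, $2H-E_1$ or $3H-2E_1$. Take for $A$ the negative section of $F_3$. For $B_T$ take, respectively, the exceptional curve over a point off $A$, a fiber, or a general section of square $3$ or $5$.
\item Both degrees are zero. As $A_T\cdot B_T\geq0$, the distinguished indices differ. So the pair is $\{E_p,E_q\}$ or $\{E_p-E_q,E_q\}$, and we blow up two distinct or infinitely near points.
\item In the remaining case, blow up $|T|$ distinct points of $\C P^2$. A truncation of positive degree has one of the forms $H$, $H-E_p$, $2H$, $2H-E_p$, $3H-2E_p$, $3H-2E_p-E_q$. These systems are base point free, with smooth rational general member. A truncation of degree zero is some $E_p$, because $E_p-E_q$ pairs negatively with a cubic of distinguished index $q$. Bertini's theorem gives transversality.\qedhere
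\end{itemize}
\end{proof}

\begin{proposition}[Sufficiency]\label{suf}
Suppose that $a_1$ and $a_2$ each carry a Lagrangian $\R P^2$ for $\omega\in\cP$, and that $a_1\cdot a_2=0$. If $\omega$ lies on no root wall of $\{a_1,a_2\}$, then this collection is realized at $\omega$.
\end{proposition}

\begin{proof}
Take $\omega$ reduced. Theorem \ref{one} gives special classes $s_i\equiv a_i$ with $\omega\in\cU:=\cU(s_1)\cap\cU(s_2)$. Let $A,B$ be as in Lemma \ref{curves}, and let $\omega_*=\omega^0+xA+yB$ be the orthogonal projection of $\omega^0$ to $\{A,B\}^\perp$. It is a forward class. If $A\cdot B=0$, then
\[x=\tfrac13\,\omega^0\cdot A,\qquad y=\tfrac13\,\omega^0\cdot B,\]
and if $A\cdot B=1$, then
\[x=\tfrac15\,\omega^0\cdot(2A+B),\qquad y=\tfrac15\,\omega^0\cdot(A+3B).\]
In both cases $x,y>0$ and
\[K\cdot\omega_*\le K\cdot\omega^0+\tfrac13\,\omega^0\cdot(s_1+s_2)<0.\]

By Theorem \ref{facts}(c), $A$ and $B$ are embedded $J$-spheres for some $J$ compatible with a form of class $\omega^0$. Every other irreducible $J$-curve $C$ has $\omega_*\cdot C\ge\omega^0\cdot C>0$. A curve representing an exceptional class has such a component, since $K\cdot A$ and $K\cdot B$ are nonnegative. Hence $\omega_*\in\cP$.

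Lemma \ref{antiflip} realizes $\{a_1,a_2\}$ at classes arbitrarily close to $\omega_*\in s_1^\perp\cap s_2^\perp$ which are negative on $s_1$ and $s_2$. These classes lie in $\cU$, so Proposition \ref{move} applies.
\end{proof}

\begin{Theorem}\label{two}
Two Lagrangian $\R P^2$'s $L_1,L_2$ in a positive $(X_k,\omega)$ can be made disjoint by a homologically trivial symplectomorphism if and only if $(\star)$ holds. If $\omega$ has type $\mathbb A$, this symplectomorphism is Hamiltonian.
\end{Theorem}

\begin{proof}
By Lemma \ref{torelli}, the condition on spheres says that $\omega$ lies on no root wall. So $(\star)$ is necessary by Proposition \ref{nec}. If it holds, Proposition \ref{suf} gives disjoint planes $L_i'$ homologous to the $L_i$. Neither class is $w_2$, since each is orthogonal to a class of odd square. Proposition \ref{unique} gives $f_i$ with $f_i(L_i)=L_i'$, and we take $f=f_2^{-1}f_1$.

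For positive forms of type $\mathbb A$, the group of homologically trivial symplectomorphisms is connected \cite{LLW}. Since $H^1(X_k;\R)=0$, it is the Hamiltonian group.
\end{proof}

\begin{remark}\label{sharp}
Without positivity, $(\star)$ is not necessary. In $X_{10}$ take the disjoint $(-3)$-curves $s_1=H-E_{\{1,2,3,4\}}$ and $s_2=H-E_{\{1,5,6,7\}}$. The class $\omega_*$ with periods $(12;3^7,5^3)$ is $W_{10}$-equivalent to the reduced class $(9;3^7,2^3)$ of square $6$, so it is symplectic. It vanishes on $K$, $s_1$ and $s_2$. Choose $\omega$ near $\omega_*$ with $\omega\cdot K=-\omega\cdot s_1=-\omega\cdot s_2>0$.

The construction of Lemma \ref{antiflip} still applies. An exceptional class of $Y$ orthogonal to the $e_i$ is exceptional in $X_{10}$, so $\omega_*$ is positive on it. The blow-down is rational, because rationally blowing down a $(-4)$-sphere which meets a $(-1)$-sphere once is smoothly the same as blowing down the latter \cite{Go}.

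We obtain two disjoint planes, the sum of whose classes is the reduction of the root $\phi(2K+s_1+s_2)$. This root has area zero. All roots of $K^\perp\cong II_{1,9}$ are $W_{10}$-equivalent to $E_1-E_2$, so it is the class of a smooth sphere. By \cite[Theorem 1.4]{LW} it is the class of a Lagrangian sphere.
\end{remark}

\subsection{In $\D_k$.}

\begin{Theorem}\label{delpezzo}
Two classes $a_1,a_2$ carrying Lagrangian $\R P^2$'s in $\D_k$ carry disjoint ones if and only if $k=7$ and $a_1+a_2=w_2$. The classes $H$ and $E_1+\dots+E_7$ are such a pair. No $\D_k$ contains three disjoint Lagrangian $\R P^2$'s.
\end{Theorem}

\begin{proof}
Here $\omega=-K$, so every root has area zero. Suppose $a_1\cdot a_2=0$, and regard the classes in $X_8$. There $H_2=\Z K\oplus K^\perp$, and $K^\perp$ is the root lattice of type $E_8$. The class $a_1+a_2$ has square $2$ mod $4$. The $120$ such classes are the reductions of the $120$ pairs of roots, so $a_1+a_2\equiv R$ for a root $R$ of $X_8$, unique up to sign. By Theorem \ref{two}, disjoint representatives exist exactly when $R\notin H_2(X_k)$.

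Up to sign, the roots of $X_8$ are $E_i-E_j$, $H-E_I$, $2H-E_I$ and $3H-2E_p-E_I$, with $|I|=3,6,7$ respectively. The coefficients of $R$ at $E_{k+1},\dots,E_8$ are even. So they all vanish, unless $k=7$ and $R=\pm(3H-E_1-\dots-E_7-2E_8)$. This is the case $a_1+a_2=w_2(X_7)$. Conversely, $a_1+a_2=w_2$ implies $a_1\cdot a_2=0$.

By Theorem \ref{one}, both $H$ and $E_1+\dots+E_7$ carry planes in $\D_7$. Three disjoint planes would give $a_2=a_1+w_2=a_3$, which is impossible.
\end{proof}

\section{Many Lagrangian projective planes}

\subsection{In $X_k$ for $k\le9$.}

\begin{lemma}\label{models}
Let $\ba$ be a collection in $X_9$ whose members have square $1$ mod $4$. Then $\ba$ is realized at some point of $\cP_9$.
\end{lemma}

\begin{proof}
We first classify such collections up to $W_9$. The lattice $K^\perp/\Z K$ has type $E_8$. Let $V$ be its reduction, with the nondegenerate quadratic form $q(v)=v^2/2$. If $a\cdot K$ is odd, exactly one of $a$ and $a+K$ has square $1$ mod $4$. So the classes of square $1$ mod $4$ form an affine space over $V$, and $a\cdot a'=0$ exactly when $q(a-a')=1$.

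The linear part of the action of $W_9$ is all of $O(V,q)$, by a classical property of the Weyl group of type $E_8$. For a root $R$, the reflections $\sigma_R$ and $\sigma_{R+K}$ differ by the translation by $R$. Hence $W_9$ induces all affine isometries. By Witt's theorem, two collections of the same size are equivalent as soon as they satisfy the same affine relations.

An affine relation says that $\sum_{i\in I}a_i\in\{0,K\}$, with $I$ nonempty of even size. Since $a_i\cdot a_j=\delta_{ij}$ and $K\cdot a_j=1$, the only possibility is $a_1+\dots+a_m=K$. Taking squares then gives $4\mid m$. As $\dim V=8$, either there is no relation and $m\le9$, or $\sum a_i=K$ and $m\in\{4,8\}$. It is therefore enough to realize one collection with $m=9$, and collections with sum $K$ for $m=8$ and $m=4$.

In each case we start from an anticanonical configuration of $(-2)$-curves on a rational surface with $K^2=0$. We blow up further to get a surface $Y$ with $m$ disjoint $(-4)$-curves $S_i$. This is a variant of the description of logarithmic transforms in \cite{FS}.
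\begin{itemize}
\item $m=9$. Blow up the corners of a triangle of lines, then three alternate corners of the resulting hexagon, then a general point on each of the last three exceptional curves. This gives a cycle of nine $(-2)$-curves. Blow up its nodes, with exceptional curves $e_i$. Then $-\tK=\sum S_i+\sum e_i$.
\item $m=8$. Blow up the corners of the toric boundary of $\C P^1\times\C P^1$, then a general point on each exceptional curve. This gives a cycle $C_1,\dots,C_8$, in which the sum $C_1+C_3+C_5+C_7$ of the four original sides is divisible by $2$. Blow up the nodes. Then $-\tK=\sum S_i+\sum e_i\equiv S_2+S_4+S_6+S_8$.
\item $m=4$. Blow up three general points on each of three concurrent lines. Blow up the common point, and then the three points where its exceptional curve meets the lines. Let $S_1,S_2,S_3$ be the proper transforms of the lines and $S_4$ that of the exceptional curve. Then $-\tK=S_1+S_2+S_3+2(S_4+e_1+e_2+e_3)$.
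\end{itemize}
Choose a K\"ahler form on $Y$ and rationally blow down the $S_i$. Since $-K=-\tK-\frac12\sum S_i$ is effective, the result is positive and rational. It has $b_2=10$, so it is $X_9$. In the last two cases $\tK$ pairs evenly with every class orthogonal to the $S_i$. So the reduction of $K$ lies in the span of the $a_i$, which means that $K\equiv\sum a_i$.
\end{proof}

\begin{Theorem}\label{many}
Let $k\le9$, and let each of $a_1,\dots,a_m$ carry a Lagrangian $\R P^2$ in $(X_k,\omega)$. They carry pairwise disjoint ones if and only if every pair satisfies $(\star)$.
\end{Theorem}

\begin{proof}
Only sufficiency remains. Let first $k=9$. We claim that if $a$ is realized at $\omega$, then $\omega\cdot s<0$ for every $s\equiv a$ with $s^2=-3$ and $K\cdot s=1$. Otherwise Proposition \ref{nec}(i), applied to $-s$, gives $\omega\cdot(s+2K)\ge0$. Since $(s+2K)^2=1$, the class $s+2K$ is then forward. But $-K$ lies in the closed forward cone and $-K\cdot(s+2K)=-1$, a contradiction.

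So $\omega$ and the class provided by Lemma \ref{models} lie on the same side of every single wall of $\ba$, and Proposition \ref{move} applies.

Now let $k\le8$, and put $\omega_\tau=\omega-\tau(E_{k+1}+\dots+E_9)$. Blowing up away from the given planes shows that each $a_i$ is realized at $\omega_\tau$ for small $\tau>0$. By local finiteness, these $\omega_\tau$ all lie in one chamber of $\ba$ or all lie on one wall. By Proposition \ref{nec}, such a wall would be a root wall $R^\perp$. Here $R=R'+2\sum_{l>k}x_lE_l$ with $R'\in H_2(X_k)$ and $\omega\cdot R'=0$. Then $R'^2\le0$ forces $R=R'$, contradicting $(\star)$.

The case $k=9$ therefore realizes $\ba$ at $\omega_\tau$. By Lemma \ref{avoid} we can blow down $E_{k+1},\dots,E_9$ away from the planes.
\end{proof}

For example, take a generic reduced form on $X_8$ close to the monotone one. It carries nine disjoint planes, in the class $H$ and the classes $E_I$ for the triples $I$ contained in $\{1,2,3,4\}$ or in $\{5,6,7,8\}$. This is the most that homology allows. For the monotone form itself, any two planes meet.

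\subsection{In $X_{14}$.}

The following example rests on the non-realizability of the Fano plane. The use of a branched cover follows Ruberman--Starkston \cite{RS}.

\begin{proposition}\label{fano}
Let $\omega\in\cP_{14}$ have periods $(3;1^7,(\frac14)^7)$. Let $\ell_1,\dots,\ell_7\subset\{1,\dots,7\}$ be the lines of the Fano plane, and put $R_j=H-E_{\ell_j}$. Any two of the classes $a_j\equiv R_j+E_{7+j}$ carry disjoint Lagrangian $\R P^2$'s, but all seven do not.
\end{proposition}

\begin{proof}
The classes are orthogonal, and each carries a plane by Theorem \ref{one}. Suppose that $R\equiv a_i+a_j$ is a root of area zero. Write $R=R'+R''$, with $R'\in H_2(X_7)$ and $R''$ in the span of $E_8,\dots,E_{14}$. The equations $K\cdot R=\omega\cdot R=0$ give $K\cdot R'=K\cdot R''=0$. Both summands are nonzero, so both have even negative square, contradicting $R^2=-2$. Thus every pair satisfies $(\star)$.

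Suppose that all seven are realized, and let $Y$ be the rational blow-up, with $\epsilon$ small. For $c=E_{7+j}\pm R_j$, choose $y$ as in \eqref{decomp} with $n_j=\pm1$ and the other $n_i$ in $\{0,2\}$. The even integer \eqref{dim} is at least $-1$, so $y$ is represented by a $J$-curve. Now $\omega\cdot y=\frac18$, while $\omega\cdot C$ is a positive integer multiple of $\frac18$ for every free $C$. So there is exactly one free component $C_j^\pm$, and $2\pi(C_j^\pm)=c$. By \eqref{neg} it is an exceptional sphere of class $c/2-S_j/4$.

These fourteen classes are pairwise orthogonal. Blowing the spheres down gives a rational surface $(Y',\omega')$ of signature $-6$ with seven disjoint symplectic $(-2)$-spheres. Up to errors of order $\epsilon$, each sphere has area $\frac14$, and $K'\cdot\omega'=-2$.

The reductions of the seven spheres span an isotropic subspace of $\Z_2^8$, so some $n>0$ of them have sum $2D$ with $D$ integral. Since $K'\cdot D=0$, the square $D^2=-n/2$ is even, and $n=4$. The double cover $M$ branched along these four spheres has signature $-12-2D^2=-8$. It contains ten disjoint spheres of negative square, so $b^+(M)\ge2$. But $M$ has a symplectic form in the pulled back class, and $K_M\cdot\omega_M=2(K'+D)\cdot\omega'<0$. This is impossible for $b^+\ge2$ by Taubes' theorem \cite{Ta}.
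\end{proof}

For any $k$ and $m$, consider the reduced classes $\omega\in\cP$ which satisfy the inequalities of Theorem D for every $a_i$ and $(\star)$ for every pair. By Theorem \ref{one} and Proposition \ref{move}, the collection is realized at all of them or at none. For $k\ge10$ and $m\ge3$, what we leave open is therefore a question about the classes alone.

\end{document}
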